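\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{The Maximal Volume of an Entanglement Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measurement on one of two entangled systems constrains the other to collapse
into a convex set of states. For a pure entangled state of two qubits this set
is the whole Bloch ball, and for a mixed state it is the steering ellipsoid. We
determine how large the set can be for arbitrary states of two $d$-level systems.
If its centre has eigenvalues $\gamma_1/d,\dots,\gamma_d/d$, it fills at most the
fraction $\prod_i\min(1,\gamma_i)^d$ of the state space. The bound is attained
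for every centre, and we show that all nondegenerate maximizers arise from
multilevel amplitude damping. This answers a question of Milne, Jennings, Jevtic
and Rudolph. We also find the largest $G$-concurrence and fully entangled fraction
at a given centre in every dimension, and we prove the two conjectures of these
authors on general two-qubit states.
\end{abstract}

\section{Introduction}

Entanglement lets a measurement on one quantum system change the state of another,
an effect on which teleportation and remote state preparation rest. Aerts, D'Hondt
and D'Hooghe \cite{ADD} studied it as an `internal constraint' between two spins
$\frac12$ in a pure state. They found that a noncollapse measurement on the first
spin leaves the second alone, while a collapse measurement acts on it through a
rotation and a stretching of the Bloch sphere. If the spins are entangled, every
state of the second spin can be reached.

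For a mixed state of two qubits the reachable states form the steering ellipsoid
\cite{Verstraete,Jevtic}. Milne et al.\ \cite{Milne1} proved that an ellipsoid
centred at distance $c$ from the origin fills at most the fraction $(1-c)^2$ of
the ball, and they called the maximizers `maximally obese' states. In
\cite{Milne2} it was asked which states take their place in higher dimensions, and
amplitude damping was suggested as a family to examine. The same paper conjectured
two bounds in terms of $c$ for all two-qubit states, one on the CHSH value and one
on the fully entangled fraction. The CHSH conjecture was later taken up in
\cite{Ducuara}. To our knowledge the question and both conjectures have remained
open.

Our aim is to settle them. Consider two $d$-level systems in any state. Let $v$ be
the fraction of the state space of the second system that measurements on the
first can reach, and let $\gamma_i/d$ be the eigenvalues of the centre of the
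reachable set. The determinant bound of Wolf and Cirac \cite{WolfCirac} gives
$v\le1$ and, after a local filter, $v\le\prod_i\gamma_i^d$. Neither is sharp away
from the maximally mixed centre. We will show that
(1) the exact bound is
\begin{equation}\label{intro}
v\le\prod_{i=1}^d\min(1,\gamma_i)^d ,
\end{equation}
and its equality cases can be listed completely (Proposition \ref{main});
(2) a similar exact bound holds when both partial traces are prescribed and their
spectra cross once, but can fail when they cross more often (Propositions
\ref{marginals} and \ref{counter});
(3) the channels that attain (\ref{intro}) also give the largest $G$-concurrence and
fully entangled fraction at a given centre (Proposition \ref{ent});
(4) both conjectures of \cite{Milne2} are true (Propositions \ref{ent} and
\ref{chsh}).

\section{The State Body}

Let $d\ge2$, and let $\mathcal M_d$ be the complex $d\times d$ matrices. The density
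matrices form a convex body $\mathcal S$ of real dimension $d^2-1$, with centre of
mass $I/d$. For $d=2$ it is the Bloch ball. Eigenvalues and singular values are
listed in decreasing order, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

To a point $C\in\mathcal S$ we attach the following data. The matrix $B=dC$ has
eigenvalues $\gamma_1,\dots,\gamma_d$. The matrix $M$ has the same eigenvectors as
$B$, with eigenvalues $m_i=\min(1,\gamma_i)$. The projector $P$ projects on the
eigenvectors with $\gamma_i<1$, and $Q=I-P$. Since $\tr B=d$, we have $Q\neq0$, and we
can define $c\in[0,1]$ by
\begin{equation}\label{defc}
(d-1)c=\tr(I-M)=\tr(B-M)=\tfrac12\tr|B-I| .
\end{equation}
For $d=2$ the number $c$ is the length of the Bloch vector of $C$.

A completely positive map on $\mathcal M_d$ and its adjoint have the form
\begin{equation}
\Phi(X)=\sum_{\alpha=1}^nK_\alpha XK_\alpha^*,\qquad
\Phi^*(Y)=\sum_{\alpha=1}^nK_\alpha^*YK_\alpha .
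\end{equation}
Two lists of Kraus operators $K_\alpha$ give the same map exactly when, after
padding with zeros, they are related by a unitary matrix acting on the index
$\alpha$ \cite{HJW}. By `a Kraus operator of $\Phi$' we mean a member of any such
list. We write $\det\Phi=\det\sum_\alpha K_\alpha\otimes\bar K_\alpha$ for the
determinant of $\Phi$ as a linear map. Under filters it changes as follows:
\begin{equation}\label{filter}
\det\big(X\mapsto L\,\Phi(RXR^*)\,L^*\big)=|\det L\,\det R|^{2d}\,\det\Phi .
\end{equation}

The map is a channel if $\Phi^*(I)=I$. A channel maps $\mathcal S$ affinely into itself.
It acts as the identity on the quotient by the traceless matrices, so it multiplies
volumes in $\mathcal S$ by $|\det\Phi|$. If $K$ is a Kraus operator of a channel with
$\Phi(I)=B$, then $K^*K\le I$ and $KK^*\le B$. The min-max principle then gives, for
the singular values of $K$,
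\begin{equation}\label{sing}
s_i(K)^2\le m_i\qquad(i=1,\dots,d).
\end{equation}

\begin{definition}[Damping Channels]
A damping channel with centre $C$ is a map
\begin{equation}
\Theta(X)=M^{1/2}XM^{1/2}+\mathcal N(X),
\end{equation}
where $\mathcal N$ is completely positive, $\mathcal N(I)=B-M$ and
$\mathcal N^*(I)=I-M$.
\end{definition}

In such a channel each level with $\gamma_i<1$ decays with probability $1-\gamma_i$,
and the levels with $\gamma_i>1$ receive what is lost. For $d=2$ this is the usual
amplitude damping with decay probability $c$.

\begin{proposition}\label{damping}
Damping channels exist for every $C$. Each of them is a channel with
$\Theta(I/d)=C$ and $\det\Theta=(\det M)^d$.
\end{proposition}

Proof: If $B=I$, take $\mathcal N=0$. Otherwise take
\[
\mathcal N(X)=\tr\big((I-M)X\big)\,\frac{B-M}{\tr(B-M)} .
\]
For any damping channel the conditions on $\mathcal N$ give $\Theta^*(I)=I$ and
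$\Theta(I)=B$. The matrix $B-M$ is supported in the range of $Q$, and $I-M$ in the
range of $P$. Hence every Kraus operator $N$ of $\mathcal N$ satisfies $N=QNP$.

Split $\mathcal M_d$ into the four blocks defined by $P$ and $Q$. The map
$X\mapsto M^{1/2}XM^{1/2}$ preserves each block. The map $\mathcal N$ sends the $PP$
block into the $QQ$ block and annihilates the other three. So $\Theta$ is block
triangular, and $\mathcal N$ does not contribute to its determinant. \qed

\section{Entangled Qudits}

Let $\rho$ be a state on $\mathbb C^d_1\otimes\mathbb C^d_2$ with partial traces $D_1$
and $D_2$. We measure on the first system. We assume that $D_1$ is invertible,
since otherwise the reachable set has volume zero.

\subsection{The Constraint Functions}

Fix a basis $\{e_j\}$ and write
\begin{equation}\label{psi}
\rho=\sum_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|,\qquad
\psi_\alpha=\sum_je_j\otimes K_\alpha e_j .
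\end{equation}
The conjugate linear map $x\mapsto K_\alpha\bar x$ is the constraint function of
$\psi_\alpha$ in the sense of \cite{ADD}. For a mixture these functions combine into
one map on matrices, the usual Choi--Jamio\l kowski map of the state.

\begin{definition}[Constraint Map]
The constraint map of $\rho$ is
\begin{equation}
\Phi(X)=\tr_1\big[(X^T\otimes I)\rho\big]=\sum_\alpha K_\alpha XK_\alpha^* .
\end{equation}
With $A=D_1^T$, the constraint channel is
$\tilde\Phi(X)=\Phi(A^{-1/2}XA^{-1/2})$.
\end{definition}

We have $\Phi(I)=D_2$ and $\Phi^*(I)=A$, so $\tilde\Phi$ is indeed a channel. Every pair
of a channel $\tilde\Phi$ and an invertible density matrix $A$ comes from exactly one
state $\rho$.

An outcome with effect $E$ leaves the second system in the state
$\Phi(E^T)/\tr\Phi(E^T)$. Let $\mathcal E$ be the set of all these states, and put
$v=\mathrm{vol}\,\mathcal E/\mathrm{vol}\,\mathcal S$.

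\begin{proposition}\label{body}
We have $\mathcal E=\tilde\Phi(\mathcal S)$ and
\begin{equation}\label{vol}
v=|\det\tilde\Phi|=\frac{|\det\Phi|}{(\det D_1)^d}.
\end{equation}
\end{proposition}

Proof: Put $X=A^{1/2}E^TA^{1/2}$. Then $\Phi(E^T)=\tilde\Phi(X)$ has trace $\tr X$,
and $X/\tr X$ runs through $\mathcal S$ as $E$ runs through the nonzero effects. The
second expression for $v$ follows from (\ref{filter}). \qed

The \emph{centre} of $\mathcal E$ is
\begin{equation}
C=\tilde\Phi(I/d)=\tfrac1d\tr_1\big[(D_1^{-1}\otimes I)\rho\big].
\end{equation}
When $v>0$ it is the centre of mass of $\mathcal E$. For $d=2$ it is the centre of the
steering ellipsoid.

\subsection{The Weighted Diagonal Form}

A mixed state has no Schmidt form. As a substitute we select a decomposition
(\ref{psi}), together with weights, that controls the determinant under all local
filters at once. The idea of minimizing a norm over local filters is that of filter
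normal forms and operator scaling \cite{VDD,Gurvits}, where the trace of the state is
minimized. We minimize its Hilbert--Schmidt norm, which bounds the determinant as
in \cite{WolfCirac}.

\begin{proposition}\label{weights}
Let $\Phi$ be completely positive with $\det\Phi\neq0$. There are Kraus operators
$K_1,\dots,K_n$ for $\Phi$, weights $\lambda_1\ge\dots\ge\lambda_n\ge0$ with
$\sum_\alpha\lambda_\alpha^2=1$, and a number $g\ge|\det\Phi|^{1/d^2}$ such that
\begin{equation}\label{key}
g\,(\det X\det Y)^{1/d}\le\frac1d\sum_\alpha\lambda_\alpha\tr(K_\alpha^*YK_\alpha X)
\end{equation}
for all positive definite $X$ and $Y$. If $g=|\det\Phi|^{1/d^2}$, then $\lambda_1=1$.
\end{proposition}

Proof: By homogeneity it suffices to consider $\det X=\det Y=1$. Start with any
Kraus operators, put $L_\alpha=Y^{1/2}K_\alpha X^{1/2}$, and form the Gram matrix
\begin{equation}\label{gram}
G(X,Y)_{\alpha\beta}=\tr(L_\alpha^*L_\beta)
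=\langle\psi_\alpha,(X^T\otimes Y)\psi_\beta\rangle ,
\end{equation}
with $\psi_\alpha$ as in (\ref{psi}). The matrix $\sum_\alpha L_\alpha\otimes\bar L_\alpha$
has determinant $\det\Phi$ and Hilbert--Schmidt norm $\|G(X,Y)\|_2$. The
arithmetic-geometric mean inequality for its $d^2$ squared singular values gives
\begin{equation}\label{amgm}
|\det\Phi|^{1/d^2}\le\|G(X,Y)\|_2/d .
\end{equation}
Let $G_0$ be an element of least norm in the closure of the set of all $G(X,Y)$, and
put $g=\|G_0\|_2/d$. Then $g\ge|\det\Phi|^{1/d^2}>0$.

For $t\in[0,1]$ consider the weighted geometric mean
\[
X\#_tX'=X^{1/2}(X^{-1/2}X'X^{-1/2})^tX^{1/2}.
\]
It preserves the condition $\det=1$, and it commutes with transposition and with
tensor products. It is at most $(1-t)X+tX'$, because $x^t\le1-t+tx$ for $x>0$.
Applying this to $X^T\otimes Y$ and $X'^T\otimes Y'$ in (\ref{gram}), we get
\[
0\le G(X\#_tX',Y\#_tY')\le(1-t)G(X,Y)+tG(X',Y').
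\]
The Hilbert--Schmidt norm is monotone on positive matrices, so the right side has
norm at least $\|G_0\|_2$. Let $G(X,Y)$ tend to $G_0$, square, and differentiate at
$t=0$. This yields
\begin{equation}\label{support}
\tr\big(G_0\,G(X',Y')\big)\ge\|G_0\|_2^2
\end{equation}
for all $X',Y'$ of determinant one. A unitary change of the Kraus operators
conjugates all Gram matrices by the same unitary. We choose it so that
$G_0=\|G_0\|_2\diag(\lambda_1,\dots,\lambda_n)$. Then (\ref{support}) is (\ref{key}).

Suppose finally that $g=|\det\Phi|^{1/d^2}$. Along a sequence with $G(X,Y)\to G_0$ the
$L_\alpha$ are bounded, so we may pass to limits, again called $L_\alpha$. They have
Gram matrix $G_0$, and they define a map $\Psi$ with $\det\Psi=\det\Phi$ for which
(\ref{amgm}) is an equality. All singular values of $\Psi$ therefore equal $g$, and
$\Psi^*\Psi=g^2\,\mathrm{id}$. The Kraus operators $L_\alpha^*L_\beta$ of this map must
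be multiples of $I$. Any nonzero $L_\alpha$ is then invertible, and every $L_\beta$ is a
multiple of $(L_\alpha^*)^{-1}$. Hence $G_0$ has rank one and $\lambda_1=1$. \qed

\subsection{Non collapse measurement}

If a measurement with effects $E_j$ is performed on the first system and no outcome
is selected, the second system is left in the state
\[
\sum_j\Phi(E_j^T)=\Phi(I)=D_2 .
\]
This is the familiar absence of signalling, and it holds for every $\rho$ and $d$.
Such measurements reveal only the point $D_2=\tilde\Phi(A)$ of $\mathcal E$. In general
this point is not the centre: for a pure state of full Schmidt rank we have
$C=I/d$, whatever $D_2$ is.

\subsection{Collapse measurement}

The bound on the volume of $\mathcal E$ rests on the following inequality. It imposes
an operator norm condition on one part of the output space and a trace condition on
the other.

\begin{proposition}\label{core}
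Let $\Psi$ be completely positive on $\mathcal M_d$. Let $Q$ and $P=I-Q$ be any
complementary orthogonal projectors, of ranks $l\ge1$ and $k=d-l$. If
\begin{equation}
\Psi^*(Q)\le I\qquad\text{and}\qquad\tr\Psi^*(P)\le k,
\end{equation}
then $|\det\Psi|\le1$. In case of equality, $\Psi$ has a Kraus operator $K$ with
$|\det K|\ge1$.
\end{proposition}

Proof: Assume $\det\Psi\neq0$, and take $K_\alpha$, $\lambda_\alpha$ and $g$ from
Proposition \ref{weights}, with $\lambda_2=0$ if $n=1$. Put
\[
\tau=\frac{\lambda_2}{\lambda_1},\qquad
\sigma=\frac1{\lambda_1}\Big(\sum_{\alpha\ge2}\lambda_\alpha^2\Big)^{1/2},\qquad
w=\frac kl,\qquad
\mu=\min\big(w\tau,\sqrt w\,\sigma\big).
\]
Then $\tau\le1$, $\tau\le\sigma$ and $\lambda_1^{-2}=1+\sigma^2$. The operator $PK_1$
has rank at most $k$, so there is an orthogonal projector $Q'$ of rank $l$ with
$PK_1Q'=0$. For $t>0$ with $\tau\le t\le1$ we set
\[
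X=(1-t)Q'+tI,\qquad\text{so that}\qquad X\le I,\quad\det X=t^k .
\]

We first estimate the part of (\ref{key}) that involves $P$. For $\alpha=1$ we have
$PK_1X=tPK_1$. For $\alpha\ge2$ we have $\lambda_\alpha\le\lambda_1t$. Therefore
\begin{equation}\label{Ppart}
\sum_\alpha\lambda_\alpha\tr(K_\alpha^*PK_\alpha X)
\le\lambda_1t\,\tr\Psi^*(P)\le\lambda_1tk .
\end{equation}

For the part that involves $Q$, put $T_\alpha=K_\alpha^*QK_\alpha$ and
$H=\sum_\alpha\lambda_\alpha T_\alpha$. Since $\sum_\alpha T_\alpha\le I$, we have
$H\le\lambda_1I$. Each $T_\alpha$ has rank at most $l$, so the numbers
$n_\alpha=\tr T_\alpha$ satisfy $0\le n_\alpha\le l$ and $\sum_\alpha n_\alpha\le d$.
Under these conditions the sum $\sum_\alpha\lambda_\alpha n_\alpha$ attains its maximum
at a point with $n_1=l$, because $\lambda_1$ is the largest weight. At such a point
$\sum_{\alpha\ge2}n_\alpha\le k$ and $\sum_{\alpha\ge2}n_\alpha^2\le kl$. The terms with
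$\alpha\ge2$ thus add up to at most $\lambda_1\tau k$ and, by Cauchy--Schwarz, also
to at most $\lambda_1\sigma\sqrt{kl}$. Hence $\tr H\le\lambda_1l(1+\mu)$, and
\begin{equation}\label{Qpart}
\sum_\alpha\lambda_\alpha\tr(K_\alpha^*QK_\alpha X)
=(1-t)\tr(HQ')+t\tr H\le\lambda_1l\,(1+t\mu).
\end{equation}

Now choose
\[
Y=\frac1{\lambda_1}\Big(\frac Q{1+t\mu}+\frac Pt\Big).
\]
By (\ref{Ppart}) and (\ref{Qpart}) the right side of (\ref{key}) is at most $1$.
It follows that $g^d\le\lambda_1^d(1+t\mu)^l$. Letting $t$ tend to $\tau$ and using
$d=l(1+w)$, we obtain
\begin{equation}\label{ratio}
g^{d/l}\le\frac{1+\tau\mu}{(1+\sigma^2)^{(1+w)/2}} .
\end{equation}

We show that this ratio is at most $1$. If $w\ge1$, Bernoulli's inequality gives
\[
(1+\sigma^2)^{(1+w)/2}\ge1+\tfrac{1+w}2\sigma^2\ge1+\sqrt w\,\sigma^2\ge1+\tau\mu .
\]
If $w\le1$, we use Bernoulli's inequality with a nonpositive exponent, and
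$\tau\le1$:
\begin{align*}
(1+\sigma^2)^{(1+w)/2}&\ge(1+\tau^2)(1+\tau^2)^{-(1-w)/2}\\
&\ge(1+\tau^2)\big(1-\tfrac{1-w}2\tau^2\big)\ge1+w\tau^2\ge1+\tau\mu .
\end{align*}
So $|\det\Psi|^{1/d^2}\le g\le1$.

If $|\det\Psi|=1$, then $g=1$, and Proposition \ref{weights} gives $\lambda_1=1$.
Inserting $Y=I$ and $X=(K_1^*K_1+\varepsilon I)^{-1}$ in (\ref{key}) gives
$\det(K_1^*K_1+\varepsilon I)\ge1$ for all $\varepsilon>0$. Hence $|\det K_1|\ge1$. \qed

We come to our main result.

\begin{proposition}[Maximal Volume]\label{main}
Let $\rho$ be a state of two $d$-level systems whose reachable set $\mathcal E$ has
centre $C$, with eigenvalues $\gamma_i/d$. Then
\begin{equation}\label{bound}
v\le\prod_{i=1}^d\min(1,\gamma_i)^d .
\end{equation}
The bound is attained for every $C$. For invertible $C$, equality holds if and only
if the constraint channel is
\[
\tilde\Phi(X)=\Theta(UXU^*)
\]
with $U$ unitary and $\Theta$ a damping channel with centre $C$.
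\end{proposition}

Proof: We use the data $B,M,P,Q$ of Section 2, so that $\tilde\Phi(I)=B$. If $B$ is
singular, all outputs of $\tilde\Phi$ are supported on its range and both sides of
(\ref{bound}) vanish. Otherwise put $\Psi(X)=M^{-1/2}\tilde\Phi(X)M^{-1/2}$. Since
$MQ=Q$ and $MP=BP$,
\[
\Psi^*(Q)=\tilde\Phi^*(Q)\le I,\qquad
\tr\Psi^*(P)=\tr(PM^{-1}B)=\tr P .
\]
Proposition \ref{core} and (\ref{filter}) give $v\le(\det M)^d$, which is
(\ref{bound}). By Proposition \ref{damping}, the stated channels attain the bound.

Conversely, suppose that equality holds. By Proposition \ref{core}, $\tilde\Phi$ has
a Kraus operator $K$ with $|\det K|^2\ge\det M$. In view of (\ref{sing}), the
eigenvalues of $Z=KK^*$ are exactly the $m_i$. From $Z\le I$ and $Z\le B$ we get
\[
\tr M=\tr(QZQ)+\tr(PZP)\le\tr Q+\tr(PBP)=\tr M .
\]
This forces $QZQ=Q$ and $PZP=PBP$. The positive matrix $I-Z$ then has a zero $QQ$
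block, so its off-diagonal blocks vanish as well. Thus $Z=M$, and $K=M^{1/2}U$ for a
unitary $U$. The channel $\Theta(X)=\tilde\Phi(U^*XU)$ has the Kraus operator $M^{1/2}$
and satisfies $\Theta(I)=B$. Its other Kraus operators define a map $\mathcal N$ with
$\mathcal N(I)=B-M$ and $\mathcal N^*(I)=I-M$. So $\Theta$ is a damping channel. \qed

Since $m_1=1$, the arithmetic-geometric mean inequality and (\ref{defc}) turn
(\ref{bound}) into a bound in terms of the displacement $c$ alone:
\begin{equation}\label{scalar}
v\le(1-c)^{d(d-1)} .
\end{equation}
It is attained when $d-1$ levels decay into the remaining one, each with
probability $c$. For $d=2$ this is the bound of \cite{Milne1}. The value $v=1$
requires $C=I/d$ and a unitary constraint channel, that is, a pure state. The
mapping of the sphere onto itself found in \cite{ADD} is therefore the equality
case of (\ref{bound}) with $d=2$ and $c=0$.

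\subsection{Prescribed partial traces}

We can also fix the two partial traces in place of the centre. Let $a_i$ and $b_i$ be
the eigenvalues of $D_1$ and $D_2$. We say that the spectra \emph{cross once} if, for
some $l$, we have $a_i\le b_i$ for $i\le l$ and $a_i\ge b_i$ for $i>l$, or if the same
holds with $a$ and $b$ exchanged. This is always so when $d=2$ or when one partial
trace is maximally mixed.

\begin{proposition}\label{marginals}
For every state and every $l=1,\dots,d$,
\begin{equation}\label{cross}
|\det\Phi|\le(a_1\cdots a_l\,b_{l+1}\cdots b_d)^d ,
\end{equation}
and the same holds with $a$ and $b$ exchanged. If the spectra cross once, the
maximum of $v$ over all states with these partial traces is
$\prod_i\min(1,b_i/a_i)^d$.
\end{proposition}

Proof: We may assume $\det\Phi\neq0$, so that $D_2$ is invertible. After local
unitaries, $A=\diag(a_i)$ and $D_2=\diag(b_i)$. Let $Q$ project on the first $l$ basis
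vectors and let $P=I-Q$. Put
\[
R=\diag\big(\min(1,a_l/a_i)\big)^{1/2},\qquad L=(a_lQ+PD_2P)^{-1/2},
\]
and $\Psi(X)=L\,\Phi(RXR)\,L$. Then
\[
\Psi^*(Q)\le RAR/a_l\le I,\qquad
\tr\Psi^*(P)=\tr\big(PL^2\,\Phi(R^2)\big)\le\tr(PL^2D_2)=d-l .
\]
Since $(\det L\det R)^{-2}=a_1\cdots a_l\,b_{l+1}\cdots b_d$, Proposition \ref{core}
gives (\ref{cross}). Applying it to $\Phi^*$ exchanges $a$ and $b$.

If the spectra cross once, one of these bounds equals $(\det W)^d$, where
$W=\diag(\min(a_i,b_i))$. Consider
\begin{equation}\label{extremal}
\Phi(X)=W^{1/2}XW^{1/2}+\tr\big((A-W)X\big)\,\frac{D_2-W}{1-\tr W},
\end{equation}
with the second term omitted if $\tr W=1$. This map has the required partial traces.
The supports of $A-W$ and $D_2-W$ are orthogonal, so the argument of Proposition
\ref{damping} gives $\det\Phi=(\det W)^d$. Now use (\ref{vol}). \qed

States similar to (\ref{extremal}) appear in work on maximal entanglement at fixed
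marginals \cite{Adesso,Baio}. One might expect
$|\det\Phi|\le\prod_i\min(a_i,b_i)^d$ for all spectra, in analogy with the
Jurkat--Ryser bound on the permanent of a nonnegative matrix \cite{JR}. This is
false.

\begin{proposition}\label{counter}
For $d=4$ there are states of rank two with $|\det\Phi|>\prod_i\min(a_i,b_i)^4$.
\end{proposition}

Proof: Both sides are homogeneous of degree $16$ in $\rho$, so we need not normalize.
For $\varepsilon>0$ define $K_1$ and $K_2$ by
\[
xK_1+yK_2=\begin{pmatrix}
x&0&\varepsilon y&0\\
y&\varepsilon x&0&0\\
0&\varepsilon^2y&\varepsilon^2x&\varepsilon^3y\\
0&-\sqrt2\,\varepsilon^2x&0&\sqrt2\,\varepsilon^3x
\end{pmatrix}.
\]
The determinant of this matrix is $\sqrt2\,\varepsilon^6(x^4+2xy^3)$. Hence the
eigenvalues $z_i$ of $K_1^{-1}K_2$ are $0$ and the three cube roots of $2$, and
\[
\det\Phi=|\det K_1|^8\prod_{i,j}(1+z_i\bar z_j)
=16\,\varepsilon^{48}(1+4)^3=2000\,\varepsilon^{48}.
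\]
The diagonals of $A=\sum K_\alpha^*K_\alpha$ and $D_2=\sum K_\alpha K_\alpha^*$ are
\[
(2,\ \varepsilon^2+3\varepsilon^4,\ \varepsilon^2+\varepsilon^4,\ 3\varepsilon^6)
\quad\text{and}\quad
(1+\varepsilon^2,\ 1+\varepsilon^2,\ 2\varepsilon^4+\varepsilon^6,\
2\varepsilon^4+2\varepsilon^6).
\]
Their only nonzero entries above the diagonal are $A_{24}=-\varepsilon^5$ and
$(D_2)_{24}=-\sqrt2\,\varepsilon^3$. By the min-max principle, the $i$-th eigenvalue is
at most the norm of the block with indices $i,\dots,4$. As $\varepsilon\to0$ this gives
\[
b_1\le1+o(1),\quad a_2\le(1+o(1))\varepsilon^2,\quad
b_3\le(2+o(1))\varepsilon^4,\quad a_4\le3\varepsilon^6 .
\]
So $\prod_i\min(a_i,b_i)^4\le(1296+o(1))\,\varepsilon^{48}$, which is less than
$\det\Phi$ for small $\varepsilon$. \qed

\subsection{Entanglement and nonlocality}

We return to a prescribed centre. The $G$-concurrence \cite{Gour}, which is the
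concurrence for $d=2$, and the fully entangled fraction are
\begin{equation}
\mathcal G(\rho)=\inf\sum_\alpha d\,|\det K_\alpha|^{2/d},\qquad
f(\rho)=\max_U\frac1d\sum_\alpha|\tr(U^*K_\alpha)|^2 .
\end{equation}
The infimum runs over the decompositions (\ref{psi}) and the maximum over the
unitaries.

\begin{proposition}\label{ent}
Every state with centre $C$ satisfies
\begin{equation}
\mathcal G(\rho)\le\prod_i\min(1,\gamma_i)^{1/d},\qquad
f(\rho)\le1-\frac{d-1}d\,c .
\end{equation}
For invertible $C$, each bound is attained by a state whose constraint channel is a
damping channel.
\end{proposition}

Proof: Write $K_\alpha=\tilde K_\alpha A^{1/2}$, where the $\tilde K_\alpha$ are Kraus
operators of $\tilde\Phi$. The form $\det(xK_{n-1}+yK_n)$ has a zero with
$|x|^2+|y|^2=1$, so a unitary mixing of these two operators makes $K_n$ singular.
Repeating this step, we make all operators except $K_1$ singular. By (\ref{sing})
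and $d(\det A)^{1/d}\le\tr A=1$,
\[
\mathcal G(\rho)\le d\,(\det A)^{1/d}\,|\det\tilde K_1|^{2/d}\le(\det M)^{1/d}.
\]
For a damping channel, every list of Kraus operators has the form
$\tilde K_\alpha=\xi_\alpha M^{1/2}+N_\alpha$ with $N_\alpha=QN_\alpha P$ and
$\sum|\xi_\alpha|^2=1$. Then $\det\tilde K_\alpha=\xi_\alpha^d\det M^{1/2}$. With $A=I/d$,
every decomposition therefore gives the value $(\det M)^{1/d}$.

For the second bound fix $U$, and mix the Kraus operators so that
$\tr(U^*K_\alpha)=0$ for $\alpha\ge2$. By Cauchy--Schwarz, (\ref{sing}) and
(\ref{defc}),
\[
|\tr(U^*\tilde K_1A^{1/2})|^2\le\tr(\tilde K_1^*\tilde K_1)\,\tr A\le\tr M=d-(d-1)c .
\]
A damping channel with $A=M/\tr M$ and $U=I$ attains this value. \qed

For $d=2$ the first bound is the concurrence bound of \cite{Milne1}. The second reads
$f\le1-c/2$, which is Conjecture 2 of \cite{Milne2}.

It remains to treat the CHSH value $\beta(\rho)$ of two qubits, maximized over spin
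measurements. We use two known results.
\begin{itemize}
\item[(a)] If $R_{ij}=\tr(\rho\,\sigma_i\otimes\sigma_j)$, then $\beta^2/4$ is the maximum
of $|R\mathbf p|^2+|R\mathbf q|^2$ over orthonormal $\mathbf p,\mathbf q\in\mathbb R^3$
\cite{Horodecki}.
\item[(b)] Up to unitaries before and after it, a qubit channel with at most two
Kraus operators acts on Bloch vectors by $\mathbf u\mapsto\mathbf c+T\mathbf u$, where
$T=\diag(\cos\theta,\cos\phi,\cos\theta\cos\phi)$ and
$\mathbf c=(0,0,\sin\theta\sin\phi)$ \cite{RSW}.
\end{itemize}
Let $r$ be the length of the Bloch vector of $D_1$. For a pure state this is the
entanglement parameter of \cite{ADD}.

\begin{proposition}\label{chsh}
Every two-qubit state satisfies
\begin{equation}\label{chshbound}
\beta(\rho)\le2\sqrt{1+(1-r^2)(1-2c)} .
\end{equation}
In particular $\beta(\rho)\le\max\big(2\sqrt{2(1-c)},\,2\big)$, and this is the best
bound in terms of $c$.
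\end{proposition}

Proof: The state is obtained by applying $\tilde\Phi$ to the second qubit of the pure
state $\psi=\sum_je_j\otimes A^{1/2}e_j$. For fixed $\psi$, the value $\beta$ is convex in
$\tilde\Phi$. So it suffices to treat the extreme points of the compact convex set of
channels with the given centre. These have at most two Kraus operators, by the
dimension count of \cite{Parthasarathy}. Indeed, on the support of a Choi matrix of
rank at least $3$ the Hermitian operators form a space of dimension at least $9$.
One of them is nonzero with both partial traces zero, and a small multiple of it
can be added or subtracted. We may thus assume the form (b), absorbing the first
unitary into $\psi$.

Put $s^2=1-r^2$. In its Schmidt bases, $\psi$ has correlation matrix $\diag(s,-s,1)$
and both Bloch vectors have length $r$ along the third axis. Let $\mathbf z$ be that
axis for the second qubit, so that $D_2$ has Bloch vector
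$\mathbf b=\mathbf c+rT\mathbf z$. Since
$\tilde\Phi^*(\mathbf p\cdot\sigma)=(\mathbf p\cdot\mathbf c)I+(T\mathbf p)\cdot\sigma$,
\begin{align}
|R\mathbf p|^2&=s^2\big(|T\mathbf p|^2-(\mathbf z\cdot T\mathbf p)^2\big)
+(\mathbf z\cdot T\mathbf p+r\,\mathbf p\cdot\mathbf c)^2\nonumber\\
&=(\mathbf p\cdot\mathbf b)^2+s^2\,\mathbf p\cdot(T^2-\mathbf c\mathbf c^T)\mathbf p .
\label{Rp}
\end{align}
Let $\Delta=\diag(\sin^2\phi,\sin^2\theta,0)$ and $\delta=\tr\Delta$. Then
$0\le\Delta\le I$, $\delta\ge2c$, and
\begin{equation}\label{Delta}
T^2-\mathbf c\mathbf c^T=(1-\delta)I+\Delta,\qquad
\operatorname{adj}\Delta=\mathbf c\mathbf c^T .
\end{equation}

The sum in (a) depends only on the plane spanned by $\mathbf p$ and $\mathbf q$, so we
may take $\mathbf q\cdot\mathbf b=0$. Put $\mathbf n=\mathbf p\times\mathbf q$, and let
$\Delta_p,\Delta_q,\Delta_n$ be the diagonal entries of $\Delta$ in this orthonormal
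basis. They add up to $\delta$, so (\ref{Rp}) and (\ref{Delta}) give
\begin{equation}\label{sum}
|R\mathbf p|^2+|R\mathbf q|^2=(\mathbf p\cdot\mathbf b)^2+s^2(2-\delta-\Delta_n).
\end{equation}
By (\ref{Delta}), $(\mathbf p\cdot\mathbf c)^2$ is the determinant of the block of
$\Delta$ belonging to $\mathbf q$ and $\mathbf n$. Hence
$(\mathbf p\cdot\mathbf c)^2\le\Delta_q\Delta_n$, and
\[
|T\mathbf p|^2=1-\Delta_q-\Delta_n+(\mathbf p\cdot\mathbf c)^2
\le(1-\Delta_q)(1-\Delta_n).
\]
The Cauchy--Schwarz inequality now yields
\[
(\mathbf p\cdot\mathbf b)^2\le
\Big(\sqrt{\Delta_q\Delta_n}+r\sqrt{(1-\Delta_q)(1-\Delta_n)}\Big)^2
\le\Delta_n+r^2(1-\Delta_n)=r^2+s^2\Delta_n .
\]
So (\ref{sum}) is at most $1+s^2(1-\delta)\le1+s^2(1-2c)$, which proves
(\ref{chshbound}).

For sharpness take the damping channel. With $A=I/2$ the singular values of $R$ are
$\sqrt{1-c}$, $\sqrt{1-c}$ and $1-c$, so $\beta=2\sqrt{2(1-c)}$. When $A$ tends to the
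projector on the level that does not decay, $\rho$ tends to a pure product state and
$\beta$ tends to $2$. \qed

This proves Conjecture 1 of \cite{Milne2}. A two-qubit state with singular $D_1$ is a
product state, so it has $\beta\le2$ and $f\le\frac12$ and satisfies both conjectures
as well.

\section{Conclusions}

We have extended the constraint functions of \cite{ADD} to mixed states of two
$d$-level systems and determined how large the set of collapsed states can be.
We found that (1) the largest volume fraction at a given centre is
$\prod_i\min(1,\gamma_i)^d$, and it is reached by multilevel amplitude damping and,
for an invertible centre, by nothing else; (2) the same channels give the largest
$G$-concurrence and fully entangled fraction; (3) for two qubits the centre also
bounds the CHSH value, and no violation is possible once $c\ge\frac12$.

With both partial traces prescribed we have found the maximal volume when their
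spectra cross once. Proposition \ref{counter} shows that the formula changes when
they cross more often, and we have not determined it in that case.

The closest earlier results concern two qubits. The volume and concurrence bounds
for $d=2$ are due to \cite{Milne1}. The CHSH bound was proved in \cite{Milne2} for
states with $D_1=I/2$, and the threshold $c=\frac12$ for the amplitude damping
channel itself, with arbitrary input states, was found in \cite{PalGhosh,Zhang}.

\end{document}
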